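\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\para}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Critical counterexamples for linear wave equations:\\ a short proof by phase feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an abstract wave equation, possibly with strong damping, whose propagation speed is H\"older continuous in time. Ghisi and Gobbino proved that a residual set of propagation speeds causes a severe derivative loss in two borderline regimes: data of critical Gevrey order, and small damping of critical order.

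We give a short self-contained proof of both theorems. Instead of starting from an explicit growing solution, we let the phase of the solution drive the perturbation of the coefficient. The perturbation then has a single oscillating term, and the growth of the energy follows by differentiating one function. The constants in both theorems improve by a factor of four.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L90 (35B30, 35B65).

\medskip
\noindent{\bf Key words:} wave equation, derivative loss, strong damping, Gevrey spaces, polar coordinates, parametric resonance, residual set.
\end{abstract}

\section{Introduction}

Given a nonnegative self-adjoint operator $A$ on a Hilbert space $\HH$, and two parameters $\delta\geq 0$ and $\sigma\geq 0$, we study solutions to
\begin{equation}
u''(t)+2\delta A^{\sigma}u'(t)+c(t)Au(t)=0.
\label{eqn:main}
\end{equation}
The coefficient $c$, known as the propagation speed, is subject to the bounds
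\begin{equation}
\mu_{1}\leq c(t)\leq\mu_{2}
\qquad\forall t\geq 0
\label{hp:sh}
\end{equation}
and
\begin{equation}
|c(t_{1})-c(t_{2})|\leq H|t_{1}-t_{2}|^{\alpha}
\qquad\forall t_{1},t_{2}\geq 0.
\label{hp:holder}
\end{equation}
The constants $0<\mu_{1}<\mu_{2}$, $H>0$ and $\alpha\in(0,1)$ are fixed throughout.

\para{The non-dissipative case}

For $\delta=0$, Colombini, De Giorgi and Spagnolo~\cite{dgcs} identified the Gevrey order $(1-\alpha)^{-1}$ as a threshold.
\begin{itemize}
\item Data of smaller order keep their Gevrey regularity forever.
\item Data of exactly this order keep it at least for some time.
\item Data of larger order can generate solutions that immediately cease to be distributions.
\end{itemize}

\para{The dissipative case}

For $\delta>0$, Ghisi and Gobbino~\cite{gg:strong} found a second threshold. If $2\sigma<1-\alpha$, the three statements above remain true. If $2\sigma>1-\alpha$, or if $2\sigma=1-\alpha$ and $\delta$ is large, the damping restores well-posedness in Sobolev spaces.

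\para{The critical cases}

In~\cite{gg:critical} the same authors proved that a severe derivative loss occurs at both thresholds, for a residual set of propagation speeds.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $2\sigma<1-\alpha$, it occurs after a finite time for some data of Gevrey order $(1-\alpha)^{-1}$.
\item If $2\sigma=1-\alpha$ and $\delta$ is small, it occurs instantly for some data that lie in all Gevrey classes of order larger than $(1-\alpha)^{-1}$.
\end{enumerate}
Our aim is a simpler proof of these two results, which we obtain with better constants as Theorems~\ref{thm:gevrey} and~\ref{thm:damping}.

\para{Overview of the technique}

Each Fourier component of a solution solves an equation of the form
\begin{equation}
w''(t)+2\delta\lambda^{2\sigma}w'(t)+\lambda^{2}c(t)w(t)=0.
\label{eqn:ode}
\end{equation}
The difficulty is to perturb a given regular coefficient $c_{0}$, without violating (\ref{hp:sh}) and (\ref{hp:holder}), so that one large frequency $\lambda$ is amplified at an exponential rate of order $\lambda^{1-\alpha}$.

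In~\cite{gg:critical} one writes down a growing function, and then computes the coefficient for which it solves (\ref{eqn:ode}). That coefficient is a sum of seven terms involving $c_{0}$, $c_{0}'$ and $c_{0}''$. Their H\"older constants are estimated separately, using three derivatives of $c_{0}$, and further estimates extract the growth of the energy from the explicit solution. In later work~\cite{gg:finite,gg:optimal} the category argument became a general principle, while the building blocks remained explicit solutions modeled on those of~\cite{dgcs}.

We do not use any explicit solution. To see the idea, let $\delta=0$ and $c=c_{0}-q$, so that
\[
\left(|w'|^{2}+\lambda^{2}c_{0}w^{2}\right)'=2\lambda^{2}q\,ww'+\lambda^{2}c_{0}'w^{2}.
\]
The perturbation $q$ supplies energy whenever it has the sign of $ww'$. We enforce this by taking $q=\ep\sin 2\theta$, where $\theta$ is the polar angle of the \emph{perturbed} solution itself. Such a perturbation cannot drift out of resonance, so no terms have to be added to the coefficient to keep it in phase. Only $\ep\sin 2\theta$ has to be estimated, one derivative of $c_{0}$ is enough, and the polar radius measures the energy directly. The coefficient is no longer explicit, but a category argument does not need it to be.

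The individual tools are known. The polar coordinates are those of Pr\"ufer~\cite{prufer}. Defining a coefficient through the angle of the solution is a device from the theory of embedded eigenvalues, see for example Kiselev~\cite[Section~2]{kiselev}. Ghisi and Gobbino~\cite{gg:resonance} used an implicit construction in polar coordinates to obtain a resonant damping coefficient. From~\cite{gg:critical} we retain the use of Baire's theorem (see also~\cite{gg:residual}), the choice of initial data, and the observation that H\"older constants at separated scales combine by a maximum, which here takes one line, namely (\ref{est:sum}). What we add is that phase feedback can replace the technical core of that paper.

\para{Structure of the paper}

Section~\ref{sec:notation} fixes the notation, and section~\ref{sec:statements} contains the two theorems. They are proved in section~\ref{sec:proofs}, using only existence, uniqueness and continuous dependence for ordinary differential equations.

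\section{Notations and previous work}\label{sec:notation}

\para{Functional spaces}

We work in the setting of~\cite{gg:critical}. Thus $A$ is an \emph{unbounded nonnegative discrete multiplication operator}, which means that $Ae_{i}=\lambda_{i}^{2}e_{i}$ for an orthonormal basis $\{e_{i}\}$ of $\HH$ and a nondecreasing sequence $0\leq\lambda_{i}\to+\infty$.

Vectors are identified with their sequences of components. Each space that we need consists of the real sequences $\{u_{i}\}$ with finite squared norm
\[
\sum_{i=0}^{\infty}u_{i}^{2}(1+\lambda_{i})^{4\beta}\exp(2\psi(\lambda_{i})),
\]
for some $\beta\in\re$ and some weight $\psi$. For positive $s$, $S$, $r$ we consider
\begin{itemize}
\item the Gevrey space $\GG_{s,r,\beta}(A)$, where $\psi(\lambda)=r\lambda^{1/s}$,
\item the slightly larger space $\GG_{s,\log,\beta}(A)$, where $\psi(\lambda)=\lambda^{1/s}/\log(2+\lambda)$,
\item the ultradistribution space $\GG_{-S,\log,\beta}(A)$, where $\psi(\lambda)=-\lambda^{1/S}/\log(2+\lambda)$.
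\end{itemize}

\para{Admissible propagation speeds}

We write $\PS$ for the set of functions $c:[0,+\infty)\to\re$ that satisfy (\ref{hp:sh}) and (\ref{hp:holder}), with the uniform distance on the whole half-line. A subset is \emph{residual} if it contains a countable intersection of open dense sets. Since $\PS$ is complete, residual subsets are dense by Baire's theorem.

\para{Very weak solutions}

By a solution to (\ref{eqn:main}) we mean a sequence $\{u_{i}(t)\}$ whose $i$-th entry solves (\ref{eqn:ode}) with $\lambda=\lambda_{i}$. For $\lambda>0$ and continuous $c$, we call $w_{c,\lambda}$ the solution to (\ref{eqn:ode}) with $w(0)=0$ and $w'(0)=1$, and we denote its energy by
\[
E(c,\lambda,t):=|w_{c,\lambda}'(t)|^{2}+\lambda^{2}|w_{c,\lambda}(t)|^{2}.
\]

\para{Previous results}

All thresholds will be expressed through the constant
\[
\kappa:=\frac{H}{8\mu_{2}^{(1+\alpha)/2}}.
\]
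The main results of~\cite{gg:critical} (Theorems~3.2 and~3.3 in the arXiv numbering) are the two statements of the next section with $\kappa/4$ in place of $\kappa$. In particular, they follow from these statements.

\section{Statement of the results}\label{sec:statements}

The first theorem says that regularity of critical Gevrey order is typically lost in finite time, with or without a subcritical damping.

\begin{thm}[Derivative loss for the critical Gevrey order]\label{thm:gevrey}
Let $A$, $\PS$ and $\kappa$ be as in section~\ref{sec:notation}, and assume that
\[
\delta\geq 0,\qquad 2\sigma<1-\alpha,\qquad s=S=\frac{1}{1-\alpha},\qquad r_{0}>0.
\]

Then, for every $c$ in a residual subset of $\PS$, some solution to (\ref{eqn:main}) satisfies
\[
(u(0),u'(0))\in\GG_{s,r_{0},1/2}(A)\times\GG_{s,r_{0},0}(A)
\]
and
\[
(u(t),u'(t))\notin\GG_{-S,\log,1/2}(A)\times\GG_{-S,\log,0}(A)
\qquad\forall t>r_{0}/\kappa.
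\]
\end{thm}

The second theorem says that a small damping of critical order typically fails to prevent an immediate loss.

\begin{thm}[Derivative loss for the critical damping]\label{thm:damping}
Let $A$, $\PS$ and $\kappa$ be as in section~\ref{sec:notation}, and assume that
\[
0\leq\delta<\kappa,\qquad 2\sigma=1-\alpha,\qquad s=S=\frac{1}{1-\alpha}.
\]

Then, for every $c$ in a residual subset of $\PS$, some solution to (\ref{eqn:main}) satisfies
\[
(u(0),u'(0))\in\GG_{s,\log,1/2}(A)\times\GG_{s,\log,0}(A)
\]
and
\[
(u(t),u'(t))\notin\GG_{-S,\log,1/2}(A)\times\GG_{-S,\log,0}(A)
\qquad\forall t>0.
\]
\end{thm}

\section{Proofs}\label{sec:proofs}

In this section $\delta\geq 0$ and $\sigma<1/2$ are fixed. This range covers both theorems.

\subsection{The basic ingredient}

\begin{prop}[Amplification of one frequency]\label{prop:one}
Let $c_{*}\in\PS$, $\eta>0$ and $\gamma<\kappa$.

Then for every sufficiently large $\lambda$ there exists $c\in\PS$ such that $\|c-c_{*}\|_{\infty}<\eta$ and, for all $t\geq 0$,
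\begin{equation}
E(c,\lambda,t)>\frac{1}{3+\mu_{2}}\exp\left(2\gamma\lambda^{1-\alpha}t-2\delta\lambda^{2\sigma}t\right).
\label{th:growth}
\end{equation}
\end{prop}

\begin{proof}
We first make room for a perturbation. For $h\in(0,1)$ let
\[
c_{0}(t):=\frac{1-h}{h}\int_{0}^{h}c_{*}(t+\tau)\,d\tau+h\,\frac{\mu_{1}+\mu_{2}}{2}.
\]
This function takes values in a compact subset of $(\mu_{1},\mu_{2})$, satisfies (\ref{hp:holder}) with constant $H_{0}:=(1-h)H$, and is of class $C^{1}$ with $|c_{0}'|\leq L:=\mu_{2}/h$. Moreover $\|c_{0}-c_{*}\|_{\infty}\leq Hh^{\alpha}+\mu_{2}h$. We fix $h$ so small that $\|c_{0}-c_{*}\|_{\infty}<\eta$ and $(1-h)\kappa>\gamma$, and we set
\[
m(t):=\sqrt{c_{0}(t)},
\qquad\quad
d:=\delta\lambda^{2\sigma},
\qquad\quad
\ep:=\frac{H_{0}}{2(\lambda\sqrt{\mu_{2}})^{\alpha}}.
\]
The functions $m$, $1/m$, $m'$ are bounded and do not depend on $\lambda$. As $\lambda\to+\infty$ we have $\ep\to 0$, $\ep\lambda\to+\infty$ and $d/\lambda\to 0$. The symbols $O$ and $o$ below refer to this limit, and are uniform in $t\geq 0$.

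\para{Choice of the coefficient}

For a continuous function $q$, to be chosen in a moment, let
\[
c(t):=c_{0}(t)-q(t)+\frac{d^{2}}{\lambda^{2}},
\qquad\quad
w:=w_{c,\lambda},
\qquad\quad
v(t):=e^{dt}w(t).
\]
Then $v''+\lambda^{2}(m^{2}-q)v=0$, with $v(0)=0$ and $v'(0)=1$. Since $v$ and $v'$ never vanish together, we can write
\[
v'=\rho\cos\theta,
\qquad\quad
\lambda mv=\rho\sin\theta,
\]
where $\rho>0$ and $\theta$ are of class $C^{1}$, with $\rho(0)=1$ and $\theta(0)=0$. Differentiating these two relations, and solving for $\theta'$ and $\rho'$, we find
\begin{align}
\theta'&=\lambda m-\frac{\lambda q}{m}\sin^{2}\theta+\frac{m'}{2m}\sin 2\theta,
\label{eqn:theta}\\
(\log\rho)'&=\frac{\lambda q}{2m}\sin 2\theta+\frac{m'}{m}\sin^{2}\theta.
\label{eqn:rho}
\end{align}

We choose $q$ so that
\[
q=\ep\sin 2\theta.
\]
This is not circular. Substitute $\ep\sin 2\theta$ for $q$ in (\ref{eqn:theta}). The resulting right-hand side is continuous, bounded, and Lipschitz in the unknown, so the new equation has a solution $\varphi$ on $[0,+\infty)$ with $\varphi(0)=0$. Define $q:=\ep\sin 2\varphi$. For this $q$, both $\varphi$ and $\theta$ solve (\ref{eqn:theta}) and vanish at $t=0$, and hence they coincide.

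Equations (\ref{eqn:theta}) and (\ref{eqn:rho}) now give
\begin{equation}
\theta'=\lambda m+o(\lambda),
\qquad\quad
(\log\rho)'=\frac{\ep\lambda}{4m}(1-\cos 4\theta)+O(1).
\label{eqn:key}
\end{equation}

\para{Admissibility of the coefficient}

Since $\|c-c_{0}\|_{\infty}\leq\ep+d^{2}/\lambda^{2}\to 0$, for large $\lambda$ the function $c$ satisfies (\ref{hp:sh}) and $\|c-c_{*}\|_{\infty}<\eta$. For large $\lambda$ we also have $|\theta'|\leq\lambda\sqrt{\mu_{2}}$, by (\ref{eqn:key}) and because $\sup m<\sqrt{\mu_{2}}$.

Given two times at distance $\tau$, let $x$ and $y$ be the absolute values of the corresponding increments of $c_{0}$ and $q$. Then $x\leq H_{0}\tau^{\alpha}$, and
\[
y\leq 2\ep\min\{1,\lambda\sqrt{\mu_{2}}\,\tau\}\leq 2\ep(\lambda\sqrt{\mu_{2}}\,\tau)^{\alpha}=H_{0}\tau^{\alpha}.
\]
In addition $\min\{x,y\}\leq x^{\alpha}y^{1-\alpha}\leq(L\tau)^{\alpha}(2\ep)^{1-\alpha}$, and therefore
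\begin{equation}
x+y=\max\{x,y\}+\min\{x,y\}\leq\left(H_{0}+L^{\alpha}(2\ep)^{1-\alpha}\right)\tau^{\alpha}.
\label{est:sum}
\end{equation}
As $H_{0}<H$ and $\ep\to 0$, we conclude that $c\in\PS$ for large $\lambda$.

\para{Growth of the energy}

The oscillating term in (\ref{eqn:key}) is nearly a derivative, because
\[
\left(\frac{\ep\sin 4\theta}{16m^{2}}\right)'
=\frac{\ep\theta'}{4m^{2}}\cos 4\theta+O(\ep)
=\frac{\ep\lambda}{4m}\cos 4\theta+o(\ep\lambda).
\]
Since $\ep\lambda/(4m)\geq\ep\lambda/(4\sqrt{\mu_{2}})=(1-h)\kappa\lambda^{1-\alpha}$, for large $\lambda$ we obtain
\[
\left(\log\rho+\frac{\ep\sin 4\theta}{16m^{2}}\right)'
=\frac{\ep\lambda}{4m}+o(\ep\lambda)\geq\gamma\lambda^{1-\alpha}
\qquad\forall t\geq 0.
\]
By integration, $\log\rho(t)\geq\gamma\lambda^{1-\alpha}t-\ep/(16\mu_{1})$. Finally, as soon as $d\leq\lambda$,
\[
e^{-2dt}\rho^{2}=(w'+dw)^{2}+\lambda^{2}m^{2}w^{2}\leq(2+\mu_{2})E(c,\lambda,t).
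\]
Since $\ep\to 0$, these two inequalities imply (\ref{th:growth}) for large $\lambda$.
\end{proof}

\subsection{Universal activators}

We now pass from one frequency to infinitely many.

\begin{thm}[Generic growth]\label{thm:generic}
Let $\{\lambda_{i}\}$ be any sequence of positive numbers tending to $+\infty$.

Then every $c$ in a residual subset of $\PS$ satisfies
\begin{equation}
\limsup_{i\to+\infty}\frac{\log E(c,\lambda_{i},t)+2\delta\lambda_{i}^{2\sigma}t}{2\lambda_{i}^{1-\alpha}}\geq\kappa t
\qquad\forall t\geq 0.
\label{th:generic}
\end{equation}
\end{thm}

\begin{proof}
For each integer $k\geq 1$, let $\UU_{k}$ be the set of all $c\in\PS$ for which there exists $i\geq k$ such that (\ref{th:growth}), with $\lambda=\lambda_{i}$ and $\gamma=\kappa-1/k$, holds for every $t\in[0,k]$.

This set is dense by Proposition~\ref{prop:one}. It is open because (\ref{th:growth}) is strict and, for each fixed $i$, the map $c\mapsto E(c,\lambda_{i},\cdot)$ is continuous from $\PS$ to $C^{0}([0,k])$. If $c$ lies in every $\UU_{k}$, we obtain (\ref{th:generic}) by taking logarithms in (\ref{th:growth}) and letting $k\to+\infty$.
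\end{proof}

\begin{rmk}
The residuality of universal activators in~\cite[Theorem~4.5]{gg:critical} is the statement that a residual set of coefficients satisfies
\[
\limsup_{i\to+\infty}E(c,\lambda_{i},t)\exp\left(-\frac{\kappa}{2}\lambda_{i}^{1-\alpha}t+2\delta\lambda_{i}^{2\sigma}t\right)\geq\mu_{3}
\qquad\forall t\geq 0,
\]
for a certain $\mu_{3}\in(0,1)$. This too is contained in Theorem~\ref{thm:generic}: the left-hand side equals $1$ for $t=0$, and by (\ref{th:generic}) it equals $+\infty$ for $t>0$.
\end{rmk}

\subsection{Proof of Theorems~\ref{thm:gevrey} and~\ref{thm:damping}}

Choose an infinite set $I$ of indices with $\lambda_{i}>0$ and $\sum_{i\in I}\lambda_{i}^{-2}<+\infty$. Let $c$ belong to the residual set that Theorem~\ref{thm:generic} provides for $\{\lambda_{i}\}_{i\in I}$. Let $\psi$ be the weight of the space of initial data, namely $\psi(\lambda)=r_{0}\lambda^{1-\alpha}$ for Theorem~\ref{thm:gevrey}, and $\psi(\lambda)=\lambda^{1-\alpha}/\log(2+\lambda)$ for Theorem~\ref{thm:damping}. Define a solution to (\ref{eqn:main}) by
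\[
u_{i}(t):=\frac{e^{-\psi(\lambda_{i})}}{\lambda_{i}}\,w_{c,\lambda_{i}}(t)\quad\text{if }i\in I,
\qquad\quad
u_{i}(t):=0\quad\text{if }i\notin I.
\]
Its initial data are as required, since $u(0)=0$ and the squared norm of $u'(0)$ is $\sum_{i\in I}\lambda_{i}^{-2}$.

For every $i\in I$, the squared norm of $(u(t),u'(t))$ in $\GG_{-S,\log,1/2}(A)\times\GG_{-S,\log,0}(A)$ is at least
\[
T_{i}(t):=\frac{E(c,\lambda_{i},t)}{\lambda_{i}^{2}}\exp\left(-2\psi(\lambda_{i})-\frac{2\lambda_{i}^{1-\alpha}}{\log(2+\lambda_{i})}\right).
\]
From (\ref{th:generic}) we deduce that
\[
\limsup_{i\to+\infty,\ i\in I}\frac{\log T_{i}(t)}{2\lambda_{i}^{1-\alpha}}\geq
\begin{cases}
\kappa t-r_{0} & \text{in Theorem~\ref{thm:gevrey}, where }2\sigma<1-\alpha,\\[0.5ex]
(\kappa-\delta)t & \text{in Theorem~\ref{thm:damping}, where }2\sigma=1-\alpha.
\end{cases}
\]
The right-hand side is positive for every $t>r_{0}/\kappa$ in the first case, and for every $t>0$ in the second. At all these times the sequence $T_{i}(t)$ is unbounded, and so the norm is infinite.\qed

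\end{document}
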